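\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{asm}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RE}{\textup{Re\,}}
\newcommand{\IM}{\textup{Im\,}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\smc}{s_{\mathrm{mc}}}

\title{Optimal Bounds on Macroscopic Long-Time Behavior for Random Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
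\maketitle

\begin{abstract}
We consider a closed quantum system whose Hilbert space, of dimension $D$, is an orthogonal sum of macro spaces $\Hilbert_\nu$ of dimensions $d_\nu$. A typical state from $\Hilbert_\mu$ gives $\Hilbert_\nu$ a nearly constant weight $M_{\mu\nu}$ in the long run. For an arbitrary Hamiltonian plus a Gaussian perturbation with an arbitrary positive variance profile, Teufel, Tumulka, and Vogel bounded $M_{\mu\nu}$ from below by a sixteenth power of a ratio of dimensions. We prove a bound proportional to $d_\nu/D$ for the same Hamiltonians. Up to an absolute constant, it is optimal in all dimensions and in the strength of the perturbation. We also obtain the order $d_\nu/D$ for non-Gaussian band matrices of width proportional to $D$ with an arbitrary deterministic part. It follows that the relative errors in generalized normal typicality are small as soon as $d_\mu d_\nu\gg D$, and we show that this threshold is sharp. In the Gaussian case, the same threshold governs the relative errors in dynamical typicality at each given time. The proofs rest on new no-gaps delocalization estimates, which have the optimal exponent in the Gaussian case.

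\medskip

\noindent Key words: normal typicality; dynamical typicality; no-gaps delocalization; random band matrix; macroscopic quantum system.
\end{abstract}

\section{Introduction}

Let $\psi_t=e^{-iHt}\psi_0$ be the state of a closed quantum system with Hilbert space $\Hilbert=\CCC^D$. In von Neumann's framework \cite{vN29}, the macro states $\nu$ label the terms of an orthogonal decomposition $\Hilbert=\bigoplus_\nu\Hilbert_\nu$. We write $d_\nu$ for the dimension of $\Hilbert_\nu$ and $P_\nu$ for the projection onto it. The macroscopic content of $\psi_t$ is the list of weights $\|P_\nu\psi_t\|^2$.

Away from thermal equilibrium, $d_\nu/D$ is exponentially small in the particle number $N$, and one expects the same of the long-time weights. An approximation to such a weight is informative only if its \emph{relative} error is small. We determine when this is the case for the random Hamiltonians studied by Teufel, Tumulka, and Vogel \cite{TTV}, and we extend the answer to a class of band matrices.

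\subsection{Normal Typicality}

If the eigenbasis $\phi_1,\dots,\phi_D$ of $H$ is uniformly distributed, then $\|P_\nu\psi_t\|^2\approx d_\nu/D$ for most $t$. This is normal typicality \cite{vN29,GLMTZ}. For general $H$ without degeneracies or resonances, it was shown in \cite{TTV1} that most unit vectors $\psi_0\in\Hilbert_\mu$ satisfy, for most $t$,
\begin{equation}\label{eq:M}
\|P_\nu\psi_t\|^2\approx M_{\mu\nu}:=\frac1{d_\mu}\sum_n\|P_\mu\phi_n\|^2\,\|P_\nu\phi_n\|^2
\end{equation}
with a small absolute error. To control the relative error in this \emph{generalized normal typicality}, one needs a lower bound on $M_{\mu\nu}$.

The main theorem of \cite{TTV} gives such a bound for $H=H_0+V$, where $H_0$ is arbitrary and $V$ is Gaussian with arbitrary positive variances. Let $\Theta$ be the width of the spectrum in units of the weakest noise; see \eqref{eq:Theta}. The bound, derived from the no-gaps delocalization theorem of Rudelson and Vershynin \cite{RV16}, has the form
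\[
M_{\mu\nu}\gtrsim\Theta^{-8}\Bigl(\frac{\max\{d_\mu,d_\nu\}}{D}\Bigr)^{16}\min\Bigl\{1,\frac{d_\nu}{d_\mu}\Bigr\}.
\]
Its authors expected the true order to be $d_\nu/D$. We prove for the same Hamiltonians that
\begin{equation}\label{eq:intro}
M_{\mu\nu}\gtrsim\Theta^{-2}\,\frac{d_\nu}{D}
\end{equation}
(Theorem~\ref{thm:main}), and that \eqref{eq:intro} is attained for all values of $d_\mu,d_\nu,D$ (Proposition~\ref{prop:opt}). The relative error in \eqref{eq:M} is then at most of order $\Theta\sqrt{D/(d_\mu d_\nu)}$ (Corollary~\ref{cor:rel}). This order is attained as well.

The models that motivated \cite{TTV} are band matrices, but the results there require randomness in every entry. Theorem~\ref{thm:band} removes this requirement. It gives $M_{\mu\nu}\gtrsim d_\nu/D$ when only the entries in a band of width proportional to $D$ are random. These entries need only have bounded densities, and the others are arbitrary, subject to a bound on $\|H\|$.

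The closest later work is by Erd\H{o}s, Henheik, and Vogel \cite{EHV}. They prove $M_{\mu\nu}\approx d_\nu/D$ for centered $2\times2$ and $3\times3$ block models with a doubly stochastic variance matrix and all $d_\nu$ proportional to $D$. Their input is the eigenstate thermalization hypothesis (ETH) in the bulk of Wigner-type matrices \cite{ER24}. Versions of the ETH are also known for centered band matrices with much narrower bands than ours \cite{YY,ER25}, for an arbitrary $H_0$ plus a Wigner matrix with constant variances \cite{CEH}, and for permutation invariant ensembles \cite{HK}; see \cite[Sec.~1.2]{HK} for further references. Where they apply, these theorems give two-sided estimates, which we do not. To our knowledge, none of them allows an arbitrary $H_0$ together with an arbitrary variance profile. In that generality $M_{\mu\nu}\approx d_\nu/D$ is false, and some eigenvectors can be localized.

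Our proofs use no local law. In the Gaussian case, we show that the mass of any eigenvector on a given subspace is stochastically at least that of a uniformly distributed vector in a space of larger dimension, at most $\Theta^2D$. This also improves the exponent in no-gaps delocalization from $8$ in \cite{TTV} to the optimal value $1$ (Theorem~\ref{thm:nogaps}). Improvements of \cite{RV16} of this kind were known for non-Hermitian matrices with independent entries \cite{LR20,LT20}.

\subsection{Dynamical Typicality}

Dynamical typicality \cite{BG09,TTV1} says that at a given time $t$, the weight $\|P_\nu\psi_t\|^2$ is close to its average $w_{\mu\nu}(t)$ over the unit vectors $\psi_0\in\Hilbert_\mu$. The relative error was left open in \cite{TTV}, where the absolute error is compared with a long-time average instead. The two comparisons differ greatly at early times, when $w_{\mu\nu}(t)$ is still close to zero. Theorem~\ref{thm:dyn} bounds $w_{\mu\nu}(t)$ from below at every $t\ne0$. As a result, the relative error is small when $d_\mu d_\nu\gg D$, with a bound that does not depend on $t$.

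\subsection{Contents}

Section~\ref{sec:prior} fixes notation and quotes earlier results. Section~\ref{sec:main} states the main results. Section~\ref{sec:nogaps} proves the delocalization estimates, and Section~\ref{sec:proofs} derives the main results from them. Section~\ref{sec:opt} contains the examples showing optimality. Appendix~\ref{app} verifies the absence of resonances.

\section{Prior Results}\label{sec:prior}

Each $\Hilbert_\nu$ is spanned by the standard basis vectors $|j\rangle$ with $j$ in a nonempty set $I_\nu\subset[D]:=\{1,\dots,D\}$. The eigenvalues of $H=(h_{ij})$ are $E_1\le\dots\le E_D$. For Hermitian $A$, let $\osc A$ be the difference between its largest and smallest eigenvalue. For $I\subset[D]$, let $y_I$ be the restriction of the vector $y$ to $I$. Unless stated otherwise, $c,C>0$ are absolute constants that may change from line to line.

\begin{defn}
A statement holds for \emph{$(1-\varepsilon)$-most} $\psi_0$ in the unit sphere $\SSS(\Hilbert_\mu)$ if it holds on a set of normalized uniform measure at least $1-\varepsilon$. It holds for \emph{$(1-\delta)$-most} $t\in[0,\infty)$ if it holds on a set of lower density at least $1-\delta$. We write $\EEE_\mu$ for the average over $\SSS(\Hilbert_\mu)$ and an overbar for the average over $t\in[0,\infty)$.
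\end{defn}

With $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm,
\[
w_{\mu\nu}(t):=\EEE_\mu\|P_\nu\psi_t\|^2=\frac1{d_\mu}\|P_\nu e^{-iHt}P_\mu\|_{\HS}^2 .
\]
All our Hamiltonians almost surely have non-degenerate eigenvalues and eigenvalue gaps (Appendix~\ref{app}), so that $\overline{w_{\mu\nu}(t)}=M_{\mu\nu}$. We shall use the symmetries
\begin{equation}\label{eq:sym}
d_\mu\, w_{\mu\nu}(t)=d_\nu\, w_{\nu\mu}(-t),\qquad d_\mu M_{\mu\nu}=d_\nu M_{\nu\mu}.
\end{equation}
The entropies per particle are defined by $d_\nu=e^{s_\nu N/k_B}$ and $D=e^{\smc N/k_B}$. The model of \cite{TTV} is the following.

\begin{asm}\label{asm:G}
$H=H_0+V$, where $H_0$ is deterministic and Hermitian and $V=(v_{ij})$ is Hermitian. The variables $v_{jj}\sim\mathcal N(0,\sigma_{jj}^2)$ and $\RE v_{ij},\IM v_{ij}\sim\mathcal N(0,\sigma_{ij}^2/2)$, $i<j$, are independent. We set $\sigma_+:=\max\sigma_{ij}$ and require $\sigma_-:=\min\sigma_{ij}>0$.
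\end{asm}

\begin{thm}[{\cite[Thm.~4]{TTV}}]\label{thm:old}
Let $H$ satisfy Assumption~\ref{asm:G}, let $\varepsilon'\in(0,\frac12)$, and let $d_\mu,d_\nu>\max\{166,4|\log_2(\varepsilon'/\sqrt2)|\}$. With probability at least $1-\varepsilon'$,
\[
M_{\mu\nu}\ge(\varepsilon'C_\sigma)^8\Bigl(\frac{\max\{d_\mu,d_\nu\}}D\Bigr)^{16}\min\Bigl\{1,\frac{d_\nu}{d_\mu}\Bigr\}.
\]
Here $C_\sigma=c_-\sigma_-/(c_+\sigma_++C_{H_0})$ with absolute constants $c_\pm>0$, and $C_{H_0}=D^{-1/2}\max\{\|\RE H_0\|,\|\IM H_0\|\}$.
\end{thm}

We quote this theorem only for comparison. The proofs use the following four known facts. A \emph{GUE matrix} is a matrix $V$ as above with all $\sigma_{ij}=1$.
\begin{enumerate}
\item[(F1)] A GUE matrix $G$ satisfies $\EEE\tr e^{uG}\le De^{2u\sqrt D+u^2/2}$ for $u\ge0$ \cite[Sec.~3]{HT}.
\item[(F2)] If $X\in\RRR^n$ has independent coordinates with densities at most $K$, then its orthogonal projection onto any $m$-dimensional subspace has density at most $(CK)^m$ \cite[Thm.~1.1]{RV15}.
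\item[(F3)] (Boole's identity \cite{Boole}.) For $c_k\ge0$, real $\omega_k$, and $\Gamma>0$, the set of $x\in\RRR$ with $|\sum_kc_k/(\omega_k-x)|>\Gamma$ has measure $2\sum_kc_k/\Gamma$.
\item[(F4)] A polynomial $f$ of degree two in Gaussian variables satisfies $\EEE f^4\le81(\EEE f^2)^2$ \cite[Thm.~5.10]{Janson}.
\end{enumerate}

\section{Main Results}\label{sec:main}

\subsection{Generalized Normal Typicality}

Under Assumption~\ref{asm:G}, set
\[
\Delta:=\osc H_0+6\sigma_+\sqrt D,\qquad \Delta_0:=\osc H_0+6\sqrt{(\sigma_+^2-\sigma_-^2)D},
\]
and
\begin{equation}\label{eq:Theta}
\Theta:=\frac{\Delta}{\sigma_-\sqrt D},\qquad D_*:=D+1+\frac{\Delta\Delta_0}{\sigma_-^2}.
\end{equation}
Then $6\le\Theta\le C/C_\sigma$. Since $\Delta(\Delta-\Delta_0)\ge18\sigma_-^2D$, we also have $D_*\le\Theta^2D$.

\begin{thm}[Optimal lower bound for $M_{\mu\nu}$]\label{thm:main}
Let $H$ satisfy Assumption~\ref{asm:G}, let $\mu,\nu$ be any macro states, and let $0<s\le1$. With probability at least $1-(se^{1-s})^{\max\{d_\mu,d_\nu\}}-4De^{-D/2}$,
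\[
M_{\mu\nu}\ \ge\ s\,\frac{d_\nu}{D_*}\ \ge\ \frac{s}{\Theta^2}\,\frac{d_\nu}{D}.
\]
\end{thm}

\begin{rmk}
For $s=\frac12$ we have $se^{1-s}<2^{-1/4}<e^{-1/6}$. Under the hypotheses of Theorem~\ref{thm:old}, we thus get $M_{\mu\nu}\ge d_\nu/(2\Theta^2D)$ with probability at least $1-\varepsilon'$. The first bound in Theorem~\ref{thm:main} even has the right constant near the GUE. Indeed, $D_*/D\to1$ if $D\to\infty$, $\sigma_+/\sigma_-\to1$, and $\osc H_0=o(\sigma_-\sqrt D)$. For the GUE itself, $D_*=D+1$ and $\EEE M_{\mu\nu}=d_\nu/(D+1)$ for $\mu\ne\nu$.
\end{rmk}

We turn to matrices that need not be Gaussian and may vanish outside a band.

\begin{asm}\label{asm:B}
$H$ is a random Hermitian matrix, $0<\beta\le1$, and $K>0$. The variables $\RE h_{ij}$ with $0\le j-i\le\beta D$ are independent and have densities at most $K$. Their family is independent of the family of all other real and imaginary parts of the entries $h_{ij}$, $i\le j$.
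\end{asm}

Real symmetric matrices are allowed. The case $\beta=1$ contains the class treated in \cite[Thm.~10]{TTV}, again with the exponent $16$.

\begin{thm}[Band matrices]\label{thm:band}
For every $\beta\in(0,1]$ there is $p=p(\beta)$ with the following property. Let $H$ satisfy Assumption~\ref{asm:B}, let $J>0$, and set $c_*:=(2+KJ)^{-p}$. With probability at least $\PPP(\|H\|\le J\sqrt D)-c_*^{-1}e^{-c_*D}$,
\begin{equation}\label{eq:mix}
\sum_n|\phi_n(j)|^2|\phi_n(j')|^2\ge\frac{c_*}D\qquad\text{for all }j,j'\in[D].
\end{equation}
On this event, $M_{\mu\nu}\ge c_*\,d_\nu/D$ for all macro states $\mu,\nu$.
\end{thm}

The sums in \eqref{eq:mix} form the average mixing matrix of $H$ \cite{Godsil}. A band of width proportional to $D$ is necessary in this generality (Remark~\ref{rmk:width}). We have not found the optimal power of $KJ$. For $\beta=1$, Theorem~\ref{thm:main} suggests the power $2$, whereas our $p(1)$ is larger than the power $8$ in \cite[Thm.~10]{TTV}. The gain in Theorem~\ref{thm:band} lies in the dependence on the dimensions and in the class of matrices.

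\begin{cor}[Generalized normal typicality: relative errors]\label{cor:rel}
Let $\varepsilon,\delta>0$ and let $H$ satisfy Assumption~\ref{asm:G}. With probability at least $1-e^{-\max\{d_\mu,d_\nu\}/6}-4De^{-D/2}$, for $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$ and, given $\psi_0$, for $(1-\delta)$-most $t\in[0,\infty)$,
\begin{align*}
\frac{\bigl|\|P_\nu\psi_t\|^2-M_{\mu\nu}\bigr|}{M_{\mu\nu}}
&\le\frac{2\Theta}{\sqrt{\varepsilon\delta}}\sqrt{\frac{D}{d_\mu d_\nu}}\\
&=\frac{2\Theta}{\sqrt{\varepsilon\delta}}\exp\Bigl(-\frac N{2k_B}(s_\mu+s_\nu-\smc)\Bigr).
\end{align*}
Under Assumption~\ref{asm:B}, the same holds on the event \eqref{eq:mix}, with $c_*^{-1/2}$ in place of $\Theta$.
\end{cor}

Suppose that $\Theta$ grows subexponentially in $N$. Then the relative error is exponentially small if
\begin{equation}\label{eq:thr}
s_\mu+s_\nu>\smc .
\end{equation}
The condition in \cite{TTV} is $\max\{s_\mu,s_\nu\}+\frac1{32}\min\{s_\mu,s_\nu\}>\smc$. Even under the hypothesis $M_{\mu\nu}\approx d_\nu/D$, the estimates there only replace $\frac1{32}$ by $\frac12$. The next result shows that Theorem~\ref{thm:main}, Corollary~\ref{cor:rel}, and \eqref{eq:thr} are sharp for the class of Assumption~\ref{asm:G}.

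\begin{prop}[Optimality]\label{prop:opt}
There is an absolute constant $\vartheta_0$ such that the following holds for all $\mu\ne\nu$ and $\vartheta\ge\vartheta_0$, with all $\sigma_{ij}$ equal to some $\sigma>0$.
\begin{enumerate}
\item[(a)] There is $H_0$ with $2\vartheta\le\Theta\le4\vartheta$ and $\EEE M_{\mu\nu}\le C\Theta^{-2}d_\nu/D$.
\item[(b)] If $d_\mu,d_\nu\ge\vartheta_0^2$, there is $H_0$ with $2\vartheta\le\Theta\le4\vartheta$ for which the following has probability at least $\frac12$. For all $t$ in a set of lower density at least $\frac1{100}$, and both for $a=M_{\mu\nu}$ and for $a=w_{\mu\nu}(t)$, the inequality
\[
\bigl|\|P_\nu\psi_t\|^2-a\bigr|\ge c\,a\,\min\Bigl\{1,\Theta\sqrt{\frac D{d_\mu d_\nu}}\Bigr\}
\]
holds on a set of $\psi_0\in\SSS(\Hilbert_\mu)$ of measure at least $\frac1{324}$.
\end{enumerate}
\end{prop}

\subsection{Dynamical Typicality}

\begin{thm}[Dynamical typicality: relative errors]\label{thm:dyn}
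Let $H$ satisfy Assumption~\ref{asm:G} and let $t\ne0$. Set $\tau:=\min\{1,\Delta|t|\}$ if $\mu\ne\nu$ and $\tau:=1$ if $\mu=\nu$. With probability at least $1-2e^{-\max\{d_\mu,d_\nu\}/6}-C\Theta e^{-D/3}$,
\begin{equation}\label{eq:wlow}
w_{\mu\nu}(t)\ge\frac{c\,\tau^2}{\Theta^6}\,\frac{d_\nu}D ,
\end{equation}
and, for every $\varepsilon>0$, $(1-\varepsilon)$-most $\psi_0\in\SSS(\Hilbert_\mu)$ satisfy
\begin{equation}\label{eq:dynrel}
\frac{\bigl|\|P_\nu\psi_t\|^2-w_{\mu\nu}(t)\bigr|}{w_{\mu\nu}(t)}\le\frac{C\Theta^3}{\sqrt\varepsilon}\sqrt{\frac D{d_\mu d_\nu}} .
\end{equation}
\end{thm}

The exceptional event depends on $t$, but the bound on its probability does not. By Proposition~\ref{prop:opt}(b), the dependence of \eqref{eq:dynrel} on the dimensions is optimal. We make no such claim for the power of $\Theta$.

\section{No-Gaps Delocalization and Band Matrices}\label{sec:nogaps}

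\subsection{Gaussian Perturbations}\label{sec:gauss}

Let $H$ satisfy Assumption~\ref{asm:G} and write $\sigma:=\sigma_-$. We may realize $V$ as $V'+\sigma G$, where $G$ is a GUE matrix and $V'$ is an independent Gaussian matrix with variances $\sigma_{ij}^2-\sigma^2$. Set
\[
A:=H_0+V',\qquad \hat D:=D+1+\frac{\osc A\,\osc H}{\sigma^2}.
\]
Since $\tr\exp$ is convex, Jensen's inequality shows that (F1) remains true when some variances of $G$ are decreased. By Markov's inequality with $u=\sqrt D$, the event
\[
\mathcal B:=\Bigl\{\|V\|\le3\sigma_+\sqrt D,\ \|V'\|\le3\sqrt{(\sigma_+^2-\sigma_-^2)D}\Bigr\}
\]
has probability at least $1-4De^{-D/2}$. On $\mathcal B$, the spectrum of $H$ lies in a deterministic interval of length $\Delta$, and $\hat D\le D_*\le\Theta^2D$.

Given $A$, the matrix $H$ has a density proportional to $\exp(-\tr H^2/2\sigma^2)\exp(\tr(AH)/\sigma^2)$. The first factor and Lebesgue measure are invariant under unitary conjugation. So let $\mathcal U$ be a closed group of unitaries, and condition further on the orbit $\{RBR^*:R\in\mathcal U\}$ containing $H$. Then $H$ is distributed as $RBR^*$, where $R$ has a density proportional to
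\begin{equation}\label{eq:orbit}
\exp\bigl(\tr(ARBR^*)/\sigma^2\bigr)
\end{equation}
with respect to Haar measure on $\mathcal U$. For the full unitary group, this is the weight in the Harish-Chandra--Itzykson--Zuber integral \cite{IZ}. The following comparison is the basis of all our Gaussian results.

\begin{lemma}\label{lem:beta}
Let $\mathcal K\subset\CCC^D$ be a subspace of dimension $m$, and let $\mathcal U$ be the group of unitaries that equal the identity on $\mathcal K^\perp$. Let $A,B$ be Hermitian, $\kappa:=\osc A\,\osc B/\sigma^2$, and let $R\in\mathcal U$ have the law \eqref{eq:orbit}. Let $x\in\mathcal K$ be a unit vector and $P$ the projection onto a subspace of $\mathcal K$ of dimension $d$, where $0<d<m$.
\begin{enumerate}
\item[(a)] $\|PRx\|^2$ stochastically dominates the law $\mathrm{Beta}(d,m+\kappa-d)$.
\item[(b)] Let $Q\ne0$ project onto a subspace of $\mathcal K$, with $QP=0$. If the law of $R$ is multiplied by $\|QRx\|^2$ and normalized, then $\|PRx\|^2$ stochastically dominates $\mathrm{Beta}(d,m+1+\kappa-d)$.
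\end{enumerate}
In both cases, for all $n\ge m+1+\kappa$ and $\lambda\ge0$,
\begin{equation}\label{eq:laplace}
\EEE\exp\bigl(-\lambda n\|PRx\|^2\bigr)\le(1+\lambda)^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Haar measure on $\mathcal U$ can be generated as follows. Choose independently a uniform unit vector $u\in\mathcal K\cap\ker P$, a uniform unit vector $v$ in the range of $P$, and $\theta\in[0,\frac\pi2]$ with density proportional to $\sin^{2d-1}\theta\cos^{2(m-d)-1}\theta$. Let $R_0$ be uniform among the elements of $\mathcal U$ that map $x$ to $u$, and set
\[
R=e^{\theta X}R_0,\qquad X=|v\rangle\langle u|-|u\rangle\langle v| .
\]
Then $Rx=u\cos\theta+v\sin\theta$ is uniform on the sphere of $\mathcal K$, and the law of $R$ is right invariant under the stabilizer of $x$. Hence $R$ is Haar distributed. Moreover, $R_0,v,\theta$ are independent, and $\|PRx\|^2=\sin^2\theta$.

Now insert the weight \eqref{eq:orbit} and condition on $R_0$. The density of $\theta$ is multiplied by
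\[
h(\theta)=\int e^{f_v(\theta)}\,dv,\qquad f_v(\theta)=\frac{\tr(AB_\theta)}{\sigma^2},\qquad B_\theta=e^{\theta X}R_0BR_0^*e^{-\theta X}.
\]
Computing in an eigenbasis of $A$ shows that $\|[A,X]\|_{\HS}\le\osc A\,\|X\|_{\HS}$, and likewise for $B_\theta$. Since $\|X\|_{\HS}^2=2$,
\[
|f_v''(\theta)|=\sigma^{-2}\bigl|\tr\bigl([A,X][X,B_\theta]\bigr)\bigr|\le2\kappa .
\]
Thus $h(\theta)e^{\kappa\theta^2}$ is convex on $\RRR$. It is even, because $f_{-v}(\theta)=f_v(-\theta)$, so it is nondecreasing for $\theta\ge0$. Since $\tan\theta\ge\theta$, the function $e^{-\kappa\theta^2}/\cos^{2\kappa}\theta$ is also nondecreasing on $[0,\frac\pi2)$. The conditional density of $\theta$ is therefore a nondecreasing function times
\[
\sin^{2d-1}\theta\,\cos^{2(m+\kappa-d)-1}\theta .
\]
Under this last density, $\sin^2\theta$ has the law $\mathrm{Beta}(d,m+\kappa-d)$. A nondecreasing likelihood ratio implies stochastic domination, which proves (a). In (b), the extra weight is $\|Qu\|^2\cos^2\theta$. Given $R_0$, it only raises the power of the cosine by two.

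Finally, let $Y\sim\mathrm{Beta}(d,n'-d)$ with $n'\le n$, and let $\Gamma$ be an independent Gamma variable of shape $n'$ and scale $1$. Then $Y\Gamma$ is a Gamma variable of shape $d$. By Jensen's inequality, $\EEE e^{-\lambda nY}\le\EEE e^{-\lambda Y\Gamma}=(1+\lambda)^{-d}$.
\end{proof}

Note that \eqref{eq:laplace} is trivially true for $d=0$ and $d=m$. We convert it into a tail bound by Markov's inequality with $\lambda=1/s-1$. If $\EEE e^{-\lambda Z}\le(1+\lambda)^{-d}$ for all $\lambda\ge0$, then
\begin{equation}\label{eq:chernoff}
\PPP(Z\le sd)\le(se^{1-s})^d\qquad\text{for }0<s\le1.
\end{equation}

\begin{thm}[No-gaps delocalization]\label{thm:nogaps}
Let $H$ satisfy Assumption~\ref{asm:G} and let $0<s\le1$.
\begin{enumerate}
\item[(a)] Let $0\le B\le1$ be a deterministic matrix. With probability at least $1-D(se^{1-s})^{\tr B}-4De^{-D/2}$, all eigenvectors satisfy $\langle\phi_n|B|\phi_n\rangle\ge s\tr B/D_*$. In that case $\overline{\langle\psi_t|B|\psi_t\rangle}\ge s\tr B/D_*$ for every unit vector $\psi_0$.
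\item[(b)] Let $d\in[D]$. With probability at least $1-Ds^{2d}-4De^{-D/2}$,
\[
\|(\phi_n)_I\|\ge\frac{s}{e\Theta}\,\frac dD\qquad\text{for all $n$ and all $I\subset[D]$ with }|I|\ge d.
\]
\end{enumerate}
\end{thm}

The order $d/D$ in (b) is that of the norm of the $d$ smallest coordinates of a uniform unit vector in $\CCC^D$. It is therefore optimal already for the GUE.

\begin{proof}
Condition on $A$ and on the diagonal matrix $\Lambda$ of eigenvalues of $H$. Then $H=R\Lambda R^*$ as in \eqref{eq:orbit}, and $\phi_n=R|n\rangle$. By \eqref{eq:laplace}, every projection $P$ satisfies
\[
\EEE\exp\bigl(-\lambda\hat D\langle\phi_n|P|\phi_n\rangle\bigr)\le(1+\lambda)^{-\tr P}.
\]
Since $B$ is a convex combination of projections, H\"older's inequality gives the same bound with $B$ in place of $P$. Part (a) follows from \eqref{eq:chernoff} and a union bound over $n$.

For (b), apply \eqref{eq:chernoff} with $s':=s^2d/(e^2D)$ in place of $s$ to each of the $\binom Dd\le(eD/d)^d$ coordinate projections of rank $d$. The union bound gives a failure probability of at most $D(eD/d)^d(es')^d=Ds^{2d}$. Otherwise, on $\mathcal B$, we have $\|(\phi_n)_I\|^2\ge s'd/(\Theta^2D)$.
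\end{proof}

\subsection{Band Matrices}\label{sec:band}

Let $H$ satisfy Assumption~\ref{asm:B}. In this subsection and in the proof of Theorem~\ref{thm:band}, the constants $c,C$ depend only on $\beta$, and we assume $D\ge C$. We call the $\RE h_{ij}$ with $0\le j-i\le\beta D$ the \emph{band variables}, and we condition on everything else. We divide $H$ by $J\sqrt D$. The norm condition becomes $\|H\|\le1$, and the band variables have densities at most $L\sqrt D$, where $L:=2+KJ$.

For $S,S'\subset[D]$, let $H_{SS'}$ be the corresponding submatrix, and let $H_S:=H_{SS}$. Divide $[D]$ into $r:=\lceil4/\beta\rceil$ consecutive \emph{blocks} whose sizes differ by at most one. Indices in the same block or in neighboring blocks differ by at most $\beta D$. Each block has at least $m_0+2$ elements, where $m_0:=D/(2r)$.

\begin{lemma}\label{lem:sb}
Let $X$ be a vector of distinct band variables. Let $\mathsf T$ be a fixed complex matrix with at least $m\ge1$ singular values $\ge\rho$, and let $y$ be a fixed vector. For $u>0$,
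\[
\PPP\bigl(\|\mathsf TX+y\|\le u\bigr)\le\Bigl(\frac{CLu}{\rho}\sqrt{\frac Dm}\Bigr)^m .
\]
\end{lemma}

\begin{proof}
The real symmetric matrix $\RE(\mathsf T^*\mathsf T)\ge\frac12\mathsf T^*\mathsf T$ has $m$ eigenvalues $\ge\rho^2/2$. Let $\Pi$ project onto the span of $m$ corresponding real eigenvectors. Then $\|\mathsf Tx\|\ge\rho\|\Pi x\|/\sqrt2$ for real $x$. The event thus confines $\Pi X$ to a ball of radius $2\sqrt2u/\rho$, whose volume is at most $(Cu/(\rho\sqrt m))^m$. Now use (F2).
\end{proof}

The next lemma adapts the Schur complement argument of Erd\H{o}s, Schlein, and Yau \cite{ESY}.

\begin{lemma}\label{lem:wegner}
There is $\eta=c/L\le1$ such that for every $S\subset[D]$ and $E\in\RRR$, with probability at least $1-e^{-D}$, the matrix $H_S$ has at most $m_0/4$ eigenvalues in $[E-\eta,E+\eta]$.
\end{lemma}

\begin{proof}
Let $F:=\eta\,\IM(H_S-E-i\eta)^{-1}$, where $\IM$ denotes the imaginary part in the operator sense. Define $F^{(j)}$ in the same way for $S\setminus\{j\}$, extended by zero. Both matrices lie between $0$ and $1$. The two resolvents differ by a matrix of rank one, so $F-F^{(j)}$ has trace norm at most $2$. If $\xi$ is the $j$th column of $H_S$ without its diagonal entry, the Schur complement formula gives
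\[
F_{jj}\le\frac{\eta^2}{\langle\xi|F^{(j)}|\xi\rangle}.
\]

Suppose that there are more than $m_0/4$ eigenvalues in the interval, so that $\tr F>m_0/8$. Set $\delta:=1/(64r^2)$. The intersection $I$ of $S$ with some block then satisfies $\sum_{j\in I}F_{jj}>4\delta D$, and some $j\in I$ has $F_{jj}>4\delta$. For this $j$,
\[
\|(F^{(j)})^{1/2}\xi\|\le\frac{\eta}{2\sqrt\delta},\qquad \sum_{i\in I}F^{(j)}_{ii}\ge2\delta D .
\]
By the second inequality, the restriction of $F^{(j)}$ to $I\setminus\{j\}$ has at least $\delta D$ eigenvalues $\ge\delta$. For fixed $j$, condition on all variables except $X=(\RE h_{ij})_{i\in I\setminus\{j\}}$; this fixes $F^{(j)}$. By Lemma~\ref{lem:sb}, the two inequalities hold together with probability at most $(CL\eta)^{\lceil\delta D\rceil}$. This is at most $e^{-2D}$ if $L\eta$ is small enough. Summing over $j$ completes the proof.
\end{proof}

We now exclude gaps in approximate eigenvectors. As in \cite{RV16}, we use a net argument for a rectangular submatrix. Here it serves to carry smallness from one block to the next.

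\begin{prop}[No gaps for band matrices]\label{prop:ng}
There is $\rho\in[L^{-C},1]$ such that the following holds for each $S\subset[D]$ with $|S|\ge D-2$. Outside an event of probability at most $CLe^{-D/4}$, the bound $\|H_S\|\le1$ implies
\begin{equation}\label{eq:ng}
\max\bigl\{\|(H_S-E)y\|,\ \|y_I\|\bigr\}>\rho
\end{equation}
for all $E\in[-1,1]$, all unit vectors $y\in\CCC^S$, and all $I\subset S$ that lie in one block and have $|I|\ge m_0$.
\end{prop}

\begin{proof}
\emph{Step 1 (one block to the next).} Fix such a set $I$, the intersection $I'$ of $S$ with a neighboring block, and $0<\alpha\le1/L$. We show that for $\epsilon=c_1\alpha^5$, outside an event of probability at most $CLe^{-D}$, the bound $\|H_S\|\le1$ implies
\begin{equation}\label{eq:prop}
\|(H_S-E)y\|\le\epsilon\ \text{ and }\ \|y_I\|\le\epsilon\quad\Longrightarrow\quad\|y_{I'}\|\le\alpha
\end{equation}
for all $E\in[-1,1]$ and unit vectors $y$.

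Let $S':=S\setminus I$ and $\zeta:=c_2\alpha^4$, with $c_2$ small. Since $\eta\ge c\alpha$, we can choose $c_1\in(0,1)$ so that $\epsilon\le\eta\zeta/4$. For $E_0\in\eta\mathbb Z\cap[-2,2]$, let $\mathcal E(E_0)$ be the spectral subspace of $H_{S'}$ for $[E_0-\eta,E_0+\eta]$. By Lemma~\ref{lem:wegner}, these spaces all have dimension at most $|I|/4$, except with probability $CLe^{-D}$. In the unit ball of each, choose a $\zeta$-net with at most $(3/\zeta)^{|I|/2}$ points. The nets depend only on $H_{S'}$.

Suppose that $y$ and $E$ violate \eqref{eq:prop}. The rows of $(H_S-E)y$ in $S'$ and in $I$ give
\[
\|(H_{S'}-E)y_{S'}\|\le2\epsilon,\qquad\|H_{IS'}y_{S'}\|\le3\epsilon .
\]
For $|E_0-E|\le\eta/2$, the distance from $y_{S'}$ to $\mathcal E(E_0)$ is thus at most $4\epsilon/\eta\le\zeta$. So some net point $z$ has $\|z-y_{S'}\|\le2\zeta$, and hence
\[
\|z_{I'}\|\ge\alpha/2,\qquad\|H_{IS'}z\|\le3\zeta .
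\]
Condition on all variables except $X=\RE H_{II'}$. The map $X\mapsto Xz_{I'}$ has $|I|$ singular values equal to $\|z_{I'}\|$. By Lemma~\ref{lem:sb}, each net point has the two displayed properties with probability at most $(CL\zeta/\alpha)^{|I|}$. The sum over one net is at most
\[
\bigl(CL\sqrt\zeta/\alpha\bigr)^{|I|}\le(C\sqrt{c_2})^{|I|}\le e^{-D}
\]
for small $c_2$. There are at most $CL$ nets, which proves the claim.

\emph{Step 2 (iteration).} Set $\alpha_0:=1/(rL)$, $\alpha_{l+1}:=c_1\alpha_l^5$, and $\rho:=\alpha_r$. Take the union bound in Step~1 over all $I,I'$ and over $\alpha=\alpha_0,\dots,\alpha_{r-1}$. The total probability is at most $CL2^De^{-D}\le CLe^{-D/4}$.

Suppose that \eqref{eq:ng} fails. Every block, including the one containing $I$, can be reached from $I$ by at least one and at most $r$ moves to a neighboring block. Repeated use of \eqref{eq:prop} shows that $y$ has norm at most $\alpha_0$ on every block. Then $1=\|y\|^2\le r\alpha_0^2<1$, a contradiction.
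\end{proof}

\begin{lemma}\label{lem:overlap}
There is $a\in[L^{-C},1]$ such that the following holds for each $S\subset[D]$ with $|S|\ge D-1$ and each $j\in S$. Let $(u_k)$ be an orthonormal eigenbasis of $H_{S\setminus\{j\}}$, and let $\xi_k:=\langle u_k|H|j\rangle$. Outside an event of probability at most $L^Ce^{-\rho D/600}$, the bound $\|H\|\le1$ implies that at most $D/100$ indices $k$ have $|\xi_k|<a/\sqrt D$.
\end{lemma}

\begin{proof}
Let $I$ be the intersection of $S\setminus\{j\}$ with the block of $j$. Condition on all variables except $X=(\RE h_{ij})_{i\in I}$. By Proposition~\ref{prop:ng}, we may assume that $H_{S\setminus\{j\}}$ has norm at most $1$ and satisfies \eqref{eq:ng}.

Divide $[-1,1]$ into at most $3/\rho$ intervals of length at most $\rho$. Let $T$ be a set of indices $k$ whose eigenvalues lie in one of them. By \eqref{eq:ng}, every $y$ in the span of $(u_k)_{k\in T}$ has $\|y_I\|\ge\rho\|y\|$. So the matrix $(\overline{u_k(i)})_{k\in T,\,i\in I}$ has $|T|$ singular values $\ge\rho$. Call $k$ \emph{bad} if $|\xi_k|<a/\sqrt D$. By Lemma~\ref{lem:sb}, all $k\in T$ are bad with probability at most $(CLa/\rho)^{|T|}$.

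If more than $D/100$ indices are bad, then some interval, containing $n$ eigenvalues, has at least $m:=\lceil n/200+\rho D/600\rceil$ bad indices. For a given interval, this has probability at most $2^n(CLa/\rho)^m\le(2^{200}CLa/\rho)^m$. With $a=c\rho/L$, the last expression is at most $e^{-m}$. Sum over the intervals.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Generalized Normal Typicality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\mu=\nu$, the Cauchy--Schwarz inequality gives $M_{\mu\mu}\ge d_\mu/D$ for every $H$. Let $\mu\ne\nu$. By \eqref{eq:sym}, we may assume $d_\nu\ge d_\mu$.

The numbers $p_n:=\|P_\mu\phi_n\|^2/d_\mu$ sum to one, and $M_{\mu\nu}=\sum_np_n\|P_\nu\phi_n\|^2$. Let $\EEE'$ denote expectation given $A$ and the eigenvalues of $H$. By convexity, and by Lemma~\ref{lem:beta}(b) with $x=|n\rangle$, $P=P_\nu$, and $Q=P_\mu$,
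\begin{align*}
\EEE'e^{-\lambda\hat DM_{\mu\nu}}&\le\sum_n\EEE'\Bigl[p_n\,e^{-\lambda\hat D\|P_\nu\phi_n\|^2}\Bigr]\\
&\le(1+\lambda)^{-d_\nu}\sum_n\EEE'p_n=(1+\lambda)^{-d_\nu}.
\end{align*}
Apply \eqref{eq:chernoff} to $Z=\hat DM_{\mu\nu}$, and recall that $\hat D\le D_*$ on $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We use the conventions of Section~\ref{sec:band}. For $D<C$, the assertion is empty if $p$ is large. Assume that $\|H\|\le1$ and that the conclusions of Proposition~\ref{prop:ng} and Lemma~\ref{lem:overlap} hold for all admissible $S$ and $j$. The exceptional probability is at most $D^2L^Ce^{-\rho D/600}$, which is at most $c_*^{-1}e^{-c_*D}$ for large $p$. The rest of the argument is deterministic.

Fix $j$ and let $S:=[D]\setminus\{j\}$. Let $\omega_1<\dots<\omega_{D-1}$ be the eigenvalues of $H_S$, with eigenvectors $u_k$, and let $\xi_k:=\langle u_k|H|j\rangle$.

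\emph{Step 1 (few spacings are small).} We use the interlacing argument of Nguyen, Tao, and Vu \cite{NTV}. Each $u_k$ has at least $D/4$ coordinates of modulus $\ge\rho/\sqrt D$. Otherwise some block would contain $m_0$ smaller coordinates, contradicting \eqref{eq:ng}.

For $i\in S$, let $\omega_k^{(i)}$ and $u_k^{(i)}$ be the ordered eigenvalues and the eigenvectors of $H_{S\setminus\{i\}}$, and let $\xi_k^{(i)}:=\langle u_k^{(i)}|H|i\rangle$. Take the scalar product of $H_Su_k=\omega_ku_k$ with $u_k^{(i)}$. Together with interlacing, this gives
\[
|\xi_k^{(i)}|\,|u_k(i)|\le\omega_k^{(i)}-\omega_k\le\omega_{k+1}-\omega_k .
\]
If $\omega_{k+1}-\omega_k<a\rho/D$, then $|\xi_k^{(i)}|<a/\sqrt D$ for at least $D/4$ values of $i$. By Lemma~\ref{lem:overlap}, there are at most $D^2/100$ such pairs $(i,k)$. So at most $D/25$ spacings are smaller than $a\rho/D$.

\emph{Step 2 (most intervals are good).} Define
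\[
F(x):=x-h_{jj}+\sum_k\frac{|\xi_k|^2}{\omega_k-x},\qquad\Gamma:=\frac{80}{a\rho}.
\]
Call the interval $(\omega_k,\omega_{k+1})$ \emph{good} if $|\xi_k|,|\xi_{k+1}|\ge a/\sqrt D$ and if $|F|\le\Gamma$ on at least half of its length. We have $\sum_k|\xi_k|^2\le1$, and $|x-h_{jj}|\le2$ on $[-1,1]$. By (F3), the set of $x\in[-1,1]$ with $|F(x)|>\Gamma$ has measure at most $4/\Gamma$. It can therefore cover more than half of at most $D/10$ intervals of length $\ge a\rho/D$. By Step~1 and Lemma~\ref{lem:overlap}, the number of good intervals is at least
\[
D-2-\frac D{25}-\frac D{10}-\frac D{50}\ge\frac{3D}4 .
\]

\emph{Step 3 (a good interval gives a large coordinate).} On a good interval, of length $g$, the function $F$ increases from $-\infty$ to $\infty$. By the Schur complement formula, its zero $E$ is an eigenvalue of $H$, and the corresponding eigenvector has $|\phi(j)|^2=1/F'(E)$. Choose $x$ in the interval with $|F(x)|\le\Gamma$ and $|x-E|\ge g/4$. Then
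\begin{equation}\label{eq:secant}
1+\sum_l\frac{|\xi_l|^2}{(\omega_l-x)(\omega_l-E)}=\frac{F(x)}{x-E}\le\frac{4\Gamma}g ,
\end{equation}
and all terms on the left are nonnegative. Let $\ell$ be the distance from $E$ to the nearer endpoint. The term belonging to this endpoint is at least $a^2/(Dg\ell)$, so $1/\ell\le4\Gamma D/a^2$. Moreover, $|\omega_l-x|\le(2g/\ell)|\omega_l-E|$ for every $l$. Hence \eqref{eq:secant} yields
\[
F'(E)=1+\sum_l\frac{|\xi_l|^2}{(\omega_l-E)^2}\le\frac{2g}\ell\cdot\frac{4\Gamma}g\le\frac{32\Gamma^2D}{a^2}.
\]

For each $j$, at least $3D/4$ eigenvectors thus satisfy $|\phi_n(j)|^2\ge b/D$, where $b:=a^2/(32\Gamma^2)\ge L^{-C}$. For any $j,j'$, at least $D/2$ eigenvectors satisfy both inequalities. The sum in \eqref{eq:mix} is therefore at least $b^2/(2D)\ge c_*/D$ for large $p$. Summing over $j\in I_\mu$ and $j'\in I_\nu$ gives the bound on $M_{\mu\nu}$.
\end{proof}

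For Corollary~\ref{cor:rel} we refine the variance estimates of \cite{TTV1}, which in turn follow \cite{Reimann,Short}. The new point is that $M_{\mu\nu}$ itself appears in the upper bound. Let
\[
X_t:=P_\mu e^{iHt}P_\nu e^{-iHt}P_\mu ,
\]
so that $0\le X_t\le P_\mu$, $\tr X_t=d_\mu w_{\mu\nu}(t)$, and $\|P_\nu\psi_t\|^2=\langle\psi_0|X_t|\psi_0\rangle$.

\begin{lemma}\label{lem:var}
For every $H$ and $t$,
\begin{equation}\label{eq:var}
\EEE_\mu\bigl(\|P_\nu\psi_t\|^2-w_{\mu\nu}(t)\bigr)^2=\frac{\|X_t-w_{\mu\nu}(t)P_\mu\|_{\HS}^2}{d_\mu(d_\mu+1)}\le\frac{\|X_t\|\,w_{\mu\nu}(t)}{d_\mu}.
\end{equation}
If the eigenvalues and eigenvalue gaps of $H$ are non-degenerate, then
\begin{equation}\label{eq:var2}
\EEE_\mu\overline{\bigl(\|P_\nu\psi_t\|^2-M_{\mu\nu}\bigr)^2}\le\frac{2M_{\mu\nu}}{d_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
The equality in \eqref{eq:var} is the standard formula for the variance of a quadratic form on the sphere. The inequality follows from $\tr X_t^2\le\|X_t\|\tr X_t$. Next,
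\[
w_{\mu\nu}(t)=\frac1{d_\mu}\sum_{n,m}S_{nm}e^{i(E_n-E_m)t},\qquad S_{nm}:=\langle\phi_m|P_\mu|\phi_n\rangle\langle\phi_n|P_\nu|\phi_m\rangle .
\]
In the eigenbasis of $H$, the matrix $S$ is a principal submatrix of the projection $P_\mu^T\otimes P_\nu$. So $0\le S\le1$, and $\tr S=d_\mu M_{\mu\nu}$. Since the gaps are non-degenerate,
\[
\overline{(w_{\mu\nu}(t)-M_{\mu\nu})^2}=\frac1{d_\mu^2}\sum_{n\ne m}|S_{nm}|^2\le\frac{\tr S}{d_\mu^2}=\frac{M_{\mu\nu}}{d_\mu}.
\]
Adding the time average of \eqref{eq:var} gives \eqref{eq:var2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
Apply Markov's inequality to \eqref{eq:var2}, first in $\psi_0$ and then in $t$. This bounds the relative error by $\sqrt{2/(\varepsilon\delta d_\mu M_{\mu\nu})}$. Insert Theorem~\ref{thm:main} with $s=\frac12$, or Theorem~\ref{thm:band}.
\end{proof}

\subsection{Dynamical Typicality}

We return to the notation of Section~\ref{sec:gauss}. To show that $e^{-iHt}$ moves every basis vector, we need to know that the phases $e^{-iE_nt}$ do not cluster. This follows from a bound on joint densities of eigenvalues. Related bounds for the number of eigenvalues in an interval, also uniform in $A$, are due to Aizenman, Peled, Schenker, Shamis, and Sodin \cite{APSSS}. We borrow from them the idea of singling out a random direction.

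\begin{lemma}\label{lem:density}
Let $T\subset[D]$ have $k\ge1$ elements, and let $E_T:=(E_n)_{n\in T}$. For every Borel set $\Omega\subset\RRR^k$,
\[
\PPP(E_T\in\Omega)\le\binom Dk\Bigl(\frac{3\sqrt D}\sigma\Bigr)^k|\Omega| .
\]
\end{lemma}

\begin{proof}
Condition on $A$. Let $\chi$ be a uniform unit vector independent of $H$, and set $\alpha_n:=|\langle\chi|\phi_n\rangle|$. The vector $(\alpha_n^2)$ is uniform on the simplex and independent of $H$. Therefore
\begin{equation}\label{eq:dirichlet}
\EEE\prod_{n\in T}2\alpha_n=\frac{\pi^{k/2}\,\Gamma(D)}{\Gamma(D+k/2)}\ge\Bigl(\frac{2\pi}{3D}\Bigr)^{k/2}\ge D^{-k/2}.
\end{equation}

Now condition on $\chi$ and on the compression of $H$ to $\chi^\perp$. This compression has eigenvalues $\omega_1<\dots<\omega_{D-1}$ and eigenvectors $u_l$. By unitary invariance of the GUE, the variables
\[
x_0:=\tfrac12\langle\chi|H|\chi\rangle,\qquad x_l:=|\langle u_l|H|\chi\rangle|\quad(1\le l<D)
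\]
are independent. The first is Gaussian with variance $\sigma^2/4$, and the others are moduli of shifted complex Gaussians with variance $\sigma^2$. All have densities at most $3/\sigma$. For $l\ge1$, this is seen by integrating the complex Gaussian density over a circle, using $|dz|\le|d\,\RE z|+|d\,\IM z|$; the result is at most $4/(\sqrt\pi\sigma)$.

Almost surely $x_l>0$ for all $l\ge1$. The matrix $H$ is unitarily equivalent to the real matrix
\[
\mathrm{diag}(0,\omega_1,\dots,\omega_{D-1})+e_0x^T+xe_0^T ,
\]
where $e_0$ is the first coordinate vector. The eigenvalues of this matrix are simple and differ from the $\omega_l$. Its orthonormal real eigenvectors $o_n$ can be chosen with $o_n(0)=\alpha_n>0$. First-order perturbation theory gives $\nabla_xE_n=2\alpha_no_n$. By the Cauchy--Binet formula, the squares of the $k\times k$ minors of $(o_n)_{n\in T}$ sum to one, so their moduli sum to at least one. Thus
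\begin{equation}\label{eq:jac}
\prod_{n\in T}2\alpha_n\le\sum_{|T'|=k}\Bigl|\det\frac{\partial E_T}{\partial x_{T'}}\Bigr| ,
\end{equation}
where $T'$ runs over subsets of $\{0,\dots,D-1\}$.

Fix $T'$ and the $x_l$ with $l\notin T'$. If $E_T=y$, then
\[
y_n-2x_0+\sum_{l\ge1}\frac{x_l^2}{\omega_l-y_n}=0\qquad(n\in T).
\]
This is a system of $k$ affine equations for $k$ of the unknowns $x_0,x_1^2,\dots,x_{D-1}^2$. By implicit differentiation, its matrix equals $\partial E_T/\partial x_{T'}$ up to nonzero factors in the rows and columns. Hence each $y$ has at most one preimage $x_{T'}$ at which the Jacobian is nonzero. The area formula gives
\[
\EEE\Bigl[1_\Omega(E_T)\Bigl|\det\frac{\partial E_T}{\partial x_{T'}}\Bigr|\Bigr]\le(3/\sigma)^k|\Omega| .
\]
Multiply \eqref{eq:jac} by $1_\Omega(E_T)$ and take expectations. Since $(\alpha_n)$ is independent of $E_T$, the claim follows from \eqref{eq:dirichlet}.
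\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
We may assume $\max\{d_\mu,d_\nu\}\ge2$, since the assertion is empty otherwise. For $j\in[D]$, set
\[
y_j:=(1-|j\rangle\langle j|)e^{-iHt}|j\rangle,\qquad q_j:=\|y_j\|^2 .
\]
As $q_j$ is a nonzero real-analytic function of $H$, it is almost surely positive.

\emph{Step 1 (the direction of $y_j$).} Condition on $A$ and on the orbit of $H$ under the unitaries $R$ that fix $|j\rangle$. Replacing $H$ by $RHR^*$ replaces $y_j$ by $Ry_j$ and leaves $q_j$ and $\hat D$ unchanged. Let $P$ be a projection with $P|j\rangle=0$. Lemma~\ref{lem:beta}, with $\mathcal K=|j\rangle^\perp$, gives
\begin{equation}\label{eq:dir}
\EEE\exp\bigl(-\lambda\hat D\|Py_j\|^2/q_j\bigr)\le(1+\lambda)^{-\tr P}.
\end{equation}

Let $\mu\ne\nu$. In proving \eqref{eq:wlow}, we may assume $d_\nu\ge d_\mu$ by \eqref{eq:sym}. By convexity, \eqref{eq:dir} with $P=P_\nu$ remains true if $\|P_\nu y_j\|^2/q_j$ is replaced by its average over $j\in I_\mu$. By \eqref{eq:chernoff}, with probability at least $1-e^{-d_\nu/6}$,
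\begin{equation}\label{eq:wq}
w_{\mu\nu}(t)=\frac1{d_\mu}\sum_{j\in I_\mu}\|P_\nu y_j\|^2\ge\frac{d_\nu}{2\hat D}\,\min_jq_j .
\end{equation}
For $\mu=\nu$, use
\[
\|P_\mu e^{-iHt}|j\rangle\|^2=1-q_j+\|P_\mu y_j\|^2\ge\|P_\mu y_j\|^2/q_j
\]
and \eqref{eq:dir} with $P=P_\mu-|j\rangle\langle j|$. In the same way, we get $w_{\mu\mu}(t)\ge(d_\mu-1)/(2\hat D)$ with probability at least $1-2e^{-d_\mu/6}$. This proves \eqref{eq:wlow} for $\mu=\nu$. In Steps 2 and 3, let $\mu\ne\nu$ and $k:=\lceil D/2\rceil$.

\emph{Step 2 (the phases do not cluster).} Let $\mathcal I$ be the deterministic interval of length $\Delta$ that contains the spectrum on $\mathcal B$, and let $\epsilon:=1/(768e^3\Theta)$. Suppose that $\mathcal B$ occurs and that $k$ of the numbers $e^{-iE_nt}$ lie within $\epsilon\tau$ of some $z\in\CCC$. Then $E_T\in\Omega$ for some $T$ with $|T|=k$, where $\Omega$ is the set of increasing $k$-tuples in $\mathcal I$ whose phases have mutual distances at most $2\epsilon\tau$.

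Given one point of such a tuple, each other point lies in a set of measure at most
\[
\Bigl(\frac{\Delta|t|}{2\pi}+1\Bigr)\frac{2\pi\epsilon\tau}{|t|}\le8\epsilon\Delta .
\]
So $|\Omega|\le\Delta(8\epsilon\Delta)^{k-1}/k!$. By Lemma~\ref{lem:density} and $\Delta=\Theta\sigma\sqrt D$, the probability of our event is at most
\[
\binom Dk^2\,\frac{(24\epsilon\Theta D)^k}{8\epsilon\,k!}\le\frac{(768e\,\epsilon\Theta)^k}{8\epsilon}\le C\Theta e^{-D}.
\]
Otherwise, on $\mathcal B$, every $z\in\CCC$ has distance greater than $\epsilon\tau$ from at least $D-k+1\ge k$ of the phases.

\emph{Step 3 (the length of $y_j$).} Given $A$ and the eigenvalues, write $H=R\Lambda R^*$. The law of $R^*$ has the form \eqref{eq:orbit} with $A$ and $\Lambda$ interchanged, so Lemma~\ref{lem:beta} applies to $R^*|j\rangle$. Use \eqref{eq:chernoff} with $s=e^{-5}$. Except with probability $D2^De^{-4k}\le De^{-D}$, we obtain
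\[
\sum_{n\in T}|\phi_n(j)|^2\ge\frac{e^{-5}k}{\hat D}\qquad\text{for all $j$ and all $T$ with }|T|=k .
\]
With $z_j:=\langle j|e^{-iHt}|j\rangle$, Step~2 now gives, on $\mathcal B$,
\[
q_j=\sum_n|\phi_n(j)|^2\,|e^{-iE_nt}-z_j|^2\ge\epsilon^2\tau^2\,\frac{e^{-5}}{2\Theta^2}=\frac{c\,\tau^2}{\Theta^4}.
\]
Together with \eqref{eq:wq}, this proves \eqref{eq:wlow} with the stated probability.

\emph{Step 4 (the relative error).} Always $\|X_t\|\le1$. If $\mu\ne\nu$ and $E$ is the midpoint of $\mathcal I$, then on $\mathcal B$
\[
\|P_\nu e^{-iHt}P_\mu\|=\|P_\nu(e^{-iHt}-e^{-iEt})P_\mu\|\le\Delta|t|/2 .
\]
In both cases $\|X_t\|\le\tau^2$. By \eqref{eq:var} and \eqref{eq:wlow}, the mean square of the relative error is at most
\[
\frac{\tau^2}{d_\mu w_{\mu\nu}(t)}\le\frac{C\Theta^6D}{d_\mu d_\nu}.
\]
Markov's inequality gives \eqref{eq:dynrel}.
\end{proof}

\section{Optimality}\label{sec:opt}

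The example below combines two effects. An energy offset suppresses most transitions between the two macro spaces. A few localized eigenvectors then carry much of the remaining weight, and they are too few for their contributions to average out.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $L:=\vartheta\sigma\sqrt D$ and $n_*:=d_\mu d_\nu/(\vartheta^2D)$. Take $k:=0$ in (a) and $k:=\lceil n_*\rceil$ in (b). In both cases $k\le2\min\{d_\mu,d_\nu\}/\vartheta_0^2$. Choose distinct basis vectors $e_1,\dots,e_k\in\Hilbert_\mu$ and $f_1,\dots,f_k\in\Hilbert_\nu$, and let $P_e$ and $P_f$ project onto their spans. Set $P_\mu':=P_\mu-P_e$ and $P_\nu':=P_\nu-P_f$. If $d_\nu\le d_\mu$, define
\[
H_0:=L\sum_{l=1}^k\bigl(|e_l\rangle\langle f_l|+|f_l\rangle\langle e_l|\bigr)+2LP_\nu' .
\]
If $d_\nu>d_\mu$, use $P_\mu'$ in the last term. Then $\osc H_0$ equals $2L$ or $3L$, so $2\vartheta\le\Theta\le4\vartheta$.

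\emph{Step 1 (upper bound on $M_{\mu\nu}$).} By \eqref{eq:sym}, we may assume $d_\nu\le d_\mu$ in this step. The projection $Q$ onto $\ker H_0$ satisfies $Q\ge P_\mu'$ and $\tr Q=D-d_\nu-k\ge D/4$. Since $Y:=e^{-iHt}$ commutes with $H$,
\[
2L\,P_\nu'YQ=P_\nu'[H_0,Y]Q=-P_\nu'[V,Y]Q .
\]
Hence $\|P_\nu'YQ\|_{\HS}^2\le d_\nu\|V\|^2/L^2$. The law of $H$ is invariant under permutations of the basis vectors in $\ker H_0$, and (F1) implies $\EEE\|V\|^2\le C\sigma^2D$. Therefore
\[
\EEE\|P_\nu YP_\mu\|_{\HS}^2\le2k+\frac{d_\mu}{\tr Q}\,\EEE\|P_\nu'YQ\|_{\HS}^2\le2k+Cn_* .
\]
Averaging over $t$ gives $d_\mu\EEE M_{\mu\nu}\le2k+Cn_*$, which proves (a).

In case (b), it follows for large $\vartheta_0$ that with probability at least $\frac12$,
\begin{equation}\label{eq:good}
\|V\|\le\frac L{10},\qquad M_{\mu\nu}\le\frac{Ck}{d_\mu}\le\frac1{100}.
\end{equation}
We assume \eqref{eq:good} from now on.

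\emph{Step 2 (localized eigenvectors).} The eigenspace of $H_0$ for $-L$ is spanned by the vectors $e_l-f_l$, and all other eigenvalues of $H_0$ are nonnegative. By Weyl's inequality, $H$ has $k$ eigenvalues within $\|V\|$ of $-L$. Each corresponding eigenvector $\phi$ has $\|(H_0+L)\phi\|\le L/5$, so its distance from that eigenspace is at most $\frac15$. Thus
\[
\|P_e\phi\|,\ \|P_f\phi\|\ge\sqrt{12/25}-1/5>20^{-1/4}.
\]
The function $g(t):=\tr(P_eX_t)/k\in[0,1]$ therefore has time average
\[
\overline{g(t)}\ge\frac1k\sum_n\|P_e\phi_n\|^2\|P_f\phi_n\|^2\ge\frac1{20}.
\]
By \eqref{eq:good}, we have $g(t)-w_{\mu\nu}(t)\ge\frac1{50}$ on a set of times of lower density at least $\frac1{50}$. Remove the times with $w_{\mu\nu}(t)>100M_{\mu\nu}$. The remaining set has lower density at least $\frac1{100}$.

\emph{Step 3 (fluctuations).} At each remaining time,
\[
\|X_t-w_{\mu\nu}(t)P_\mu\|_{\HS}^2\ge k\bigl(g(t)-w_{\mu\nu}(t)\bigr)^2\ge\frac k{2500}.
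\]
By \eqref{eq:var}, the quadratic form $f(\psi_0):=\langle\psi_0|X_t-aP_\mu|\psi_0\rangle$ has $\EEE_\mu f^2\ge k/(5000d_\mu^2)$ for every real $a$. A standard Gaussian vector is the product of its length and an independent uniform direction, so (F4) implies $\EEE_\mu f^4\le81(\EEE_\mu f^2)^2$. By the Paley--Zygmund inequality, $|f|\ge\sqrt k/(100d_\mu)$ on a set of measure at least $\frac1{324}$. Both choices of $a$ in the proposition are at most $Ck/d_\mu$, so $|f|\ge ca/\sqrt k$ on this set. Since $k\le2\max\{1,n_*\}$, part (b) follows.
\end{proof}

\begin{rmk}[The band width in Theorem~\ref{thm:band}]\label{rmk:width}
Let $4$ divide $D$, and let $V$ be Hermitian with $v_{ij}=0$ for $|i-j|>\beta D$. Let $Q_l$ project onto the coordinates $j>D/2+l\beta D$, and consider $H=LQ_0+V$ with $L\ge10\|V\|$. Every eigenvalue $E$ is within $\|V\|$ of $0$ or of $L$.

In the first case, the eigenvector satisfies $(L-E)Q_{l+1}\phi=-Q_{l+1}VQ_l\phi$ for $l\ge0$, so $\|Q_{l+1}\phi\|\le\|Q_l\phi\|/9$. Its weight on the last quarter of the coordinates is thus at most $81^{-\lfloor1/(4\beta)\rfloor}$. In the second case, the same holds for the first quarter. If these two quarters span $\Hilbert_\mu$ and $\Hilbert_\nu$, then
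\[
M_{\mu\nu}\le2\cdot81^{-\lfloor1/(4\beta)\rfloor},\qquad\text{although } d_\nu/D=\tfrac14 .
\]
With standard Gaussian entries in the band, the norm conditions hold with high probability for some $L$ of order $\sqrt D$ and some $KJ$ of order one. So Theorem~\ref{thm:band} has no analogue with a fixed $c_*$ for band widths $o(D)$.
\end{rmk}

\appendix

\section{Appendix - No Resonances}\label{app}

The proof of the absence of resonances in \cite{TTV} assumes a joint density for all entries, which band matrices lack. The following argument covers Assumptions~\ref{asm:G} and~\ref{asm:B}, and it applies equally to every principal submatrix.

Let $\mathcal P(E_1,\dots,E_D)$ be the product of the linear forms $E_a+E_d-E_b-E_c$ over all index quadruples for which the form is not identically zero. Then $\mathcal P$ is a nonzero homogeneous symmetric polynomial. It vanishes exactly when an eigenvalue or an eigenvalue gap is degenerate. By symmetry, it is a polynomial in the entries of $H$. Fix the off-diagonal entries. The part of highest degree in the diagonal entries is $\mathcal P(h_{11},\dots,h_{DD})$, which is not the zero polynomial. Since the diagonal entries have a conditional joint density, $\mathcal P(E_1,\dots,E_D)\ne0$ almost surely.

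\end{document}
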